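\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbf{R}}}
\newcommand\Q{{\mathbf{Q}}}
\newcommand\Z{{\mathbf{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\ba{{\mathbf{a}}}
\newcommand\bb{{\mathbf{b}}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal stability in the problem of Erd\H{o}s and Moser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $V=\{v_1,\dots,v_n\}$ of integers and independent uniform signs $\eta_1,\dots,\eta_n$, put
$$\rho(V):=\sup_x\P(\eta_1v_1+\dots+\eta_nv_n=x).$$
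By a theorem of Stanley, $\rho$ is maximized by a centered interval $V_0$. Nguyen proved that if $\rho(V)$ is close to $\rho(V_0)$ and $\gcd V=1$, then $\sum_{v\in V}v^2$ is close to $\sum_{v\in V_0}v^2$.

We find the optimal form of this stability theorem. If $\gcd V=1$ and $\sum_{v\in V}v^2=(1+t)\sum_{v\in V_0}v^2$, then
$$\frac{\rho(V)}{\rho(V_0)}\le \max\Big\{\frac1{\sqrt{1+t}},\frac{1+e^{-t}}2\Big\}+O\Big(\frac{\min(t,1)}n\Big),$$
uniformly in $t$, and the main term is best possible for every $t$. Thus stability holds precisely above one half of the maximum. For large $n$, the bound also gives an analytic proof of the exact form of Stanley's theorem, together with the equality cases and an asymptotic formula for the gap to the second largest value of $\rho$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Throughout the paper $\eta_1,\eta_2,\dots$ are independent random variables, each uniform on $\{-1,1\}$. To a collection $V=\{v_1,\dots,v_n\}$ of elements of an abelian group we attach the random sum $S_V:=\sum_{i=1}^n\eta_iv_i$ and its \emph{concentration probability}
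$$\rho(V):=\sup_x\P(S_V=x).$$

For nonzero real $v_i$, the work of Littlewood and Offord \cite{LO} and of Erd\H{o}s \cite{ELO} gives the sharp order $\rho(V)=O(n^{-1/2})$. Erd\H{o}s and Moser (see \cite{EM}) asked what happens when the $v_i$ are distinct. They obtained $O(n^{-3/2})$ up to a logarithmic factor, which S\'ark\"ozy and Szemer\'edi \cite{SS} then removed. The extremal problem was solved by Stanley. For $n\ge2$ write
$$V_0=V_0(n):=\Big\{-\Big\lfloor \frac{n-1}2\Big\rfloor,\dots,\Big\lfloor \frac n2\Big\rfloor\Big\},\qquad \rho_n:=\rho(V_0),$$
and let $\sigma_0^2:=\sum_{v\in V_0}v^2=n^3/12+O(n)$.

\begin{theorem}[Stanley's theorem, \cite{Stan}]\label{theorem:Stan}
Every set $V$ of $n$ real numbers satisfies $\rho(V)\le\rho_n$.
\end{theorem}

Stanley deduced this from the hard Lefschetz theorem, and Proctor \cite{P} gave a proof through representations of $\mathfrak{sl}_2$. The size of the maximum, $\rho_n\sim\sqrt{24/\pi}\,n^{-3/2}$, goes back to van Lint \cite{vL}.

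The sets which come close to the maximum were studied by Nguyen, by Fourier analysis. Since dilations do not change $\rho$, we measure the distance from $V_0$ to a set $V$ of $n$ integers by the \emph{excess variance}
$$t(V):=\frac1{\sigma_0^2}\sum_{v\in V}\Big(\frac v{\gcd V}\Big)^2-1.$$
This number is nonnegative, and it vanishes only for dilates of $V_0$.

\begin{theorem}[Nguyen's theorem, \cite{Ng}]\label{theorem:Ng}
There are $\ep_0>0$ and a function $\ep'(\ep)$, tending to $0$ with $\ep$, with the following property. If $0<\ep\le\ep_0$, $n$ is large, and a set $V$ of $n$ integers has $\rho(V)\ge(\sqrt{24/\pi}-\ep)n^{-3/2}$, then $t(V)\le\ep'(\ep)$.
\end{theorem}

To our knowledge this is the strongest stability result available for the problem. Two recent papers treat neighbouring questions. Carpenter, Defant and Kravitz \cite{CDK} prove stability theorems for the number of values of $S_V$, and Kurauskas \cite{K} bounds the largest atom of a sum asymptotically in terms of the largest atoms of its summands.

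Theorem \ref{theorem:Ng} leaves three questions open. What is the true dependence of $\ep'$ on $\ep$? (The argument in \cite{Ng} leads to $\ep'$ of order $1/\log(1/\ep)$.) How far below the maximum does stability persist? And what happens very near the maximum, where an error $o(n^{-3/2})$ is too coarse to tell $V_0$ from its neighbours? We answer all three with one inequality. For $t\ge0$ define
$$G(t):=\frac1{\sqrt{1+t}},\qquad B(t):=\frac{1+e^{-t}}2,\qquad F(t):=\max\{G(t),B(t)\}.$$

\begin{theorem}[Optimal stability theorem]\label{theorem:main}
There is an absolute constant $C$ such that, for every $n\ge2$ and every set $V$ of $n$ integers,
\begin{equation}\label{eqn:main}
\frac{\rho(V)}{\rho_n}\le F(t)+\frac{C\min(t,1)}n,\qquad\text{where } t=t(V).
\end{equation}
\end{theorem}

The function $F$ cannot be lowered at any point.

\begin{theorem}[Sharpness]\label{theorem:sharp}
Uniformly in $t\ge0$,
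$$\max\Big\{\frac{\rho(V)}{\rho_n}: V\subset\Z,\ |V|=n,\ t(V)\ge t\Big\}=F(t)+O\Big(\frac{\min(t,1)}n+\frac1{n^2}\Big).$$
\end{theorem}

The derivative of $B/G$ has the sign of $e^t-1-2t$. Hence $G$ and $B$ cross at exactly one positive point, $t_*=2.31\ldots$, with $F=G$ before it and $F=B$ after it. The examples change accordingly. For $t\le t_*$ one spreads the excess variance over many elements, while for $t>t_*$ one puts all of it on a single pair $\pm N$.

The inverse function of $F$ is
$$T(\lambda):=\max\Big\{\frac1{\lambda^2}-1,\ \log\frac1{2\lambda-1}\Big\},\qquad \frac12<\lambda\le1.$$

\begin{corollary}\label{cor:inverse}
Fix $\lambda_0>1/2$ and let $n$ be large in terms of $\lambda_0$. If $\lambda_0\le\lambda\le1$ and a set $V$ of $n$ integers has $\rho(V)\ge\lambda\rho_n$, then
$$t(V)\le\big(1+O_{\lambda_0}(1/n)\big)T(\lambda).$$
\end{corollary}

Together with Theorem \ref{theorem:sharp}, this shows that in Theorem \ref{theorem:Ng} the best $\ep'$, as $n\to\infty$, is
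$$T\big(1-\ep\sqrt{\pi/24}\big)=\sqrt{\pi/6}\,\ep+O(\ep^2),$$
and that any $\ep_0<\sqrt{6/\pi}$ is allowed. At $\lambda=1/2$ there is no bound on $t(V)$ at all (Remark \ref{remark:half}).

The error term in \eqref{eqn:main} shrinks with $t$, so the inequality detects even the smallest changes to $V_0$. This gives a non-algebraic proof of Theorem \ref{theorem:Stan} for large $n$, where \cite{Ng} gave it up to a factor $1+o(1)$.

\begin{corollary}\label{cor:exact}
Let $\Gamma$ be a nontrivial torsion-free abelian group, let $n$ exceed a suitable absolute constant, and let $V$ range over the $n$-element subsets of $\Gamma$.
\begin{enumerate}
\item[(i)] If $V$ lies in no cyclic subgroup, then $\rho(V)\le(\frac12+\frac Cn)\rho_n$.
\item[(ii)] We have $\rho(V)\le\rho_n$, with equality exactly when $V=\{jw:j\in V_0\}$ for some nonzero $w\in\Gamma$.
\item[(iii)] The second largest value of $\rho(V)$ is $\big(1-6n^{-2}+O(n^{-3})\big)\rho_n$.
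\end{enumerate}
\end{corollary}

Our starting point (Sections \ref{section:prelim} and \ref{section:structure}) follows Nguyen: after a dilation, most of $V$ is a dense and robustly coprime subset of an interval. Here we use the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV}, stated in Appendix \ref{appendix:AC}. Neither Theorem \ref{theorem:Stan} nor Theorem \ref{theorem:Ng} is used.

There are then two new steps. In Section \ref{section:comparison} we compare $V$ with $V_0$ element by element. This identifies $\rho(V)/\rho_n$ with the largest value of a Gaussian average of a signed sum of variance $t(V)$. In Section \ref{section:inequality} we find the exact supremum of such averages. That problem resembles Haagerup's determination of the best Khintchine constants \cite{Haa}, in which a Gaussian also competes with two equal coefficients. The proofs are completed in Section \ref{section:proof}.

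\section{Preliminary setting}\label{section:prelim}

We write $X\ll Y$ for $X=O(Y)$, and $\|z\|$ for the distance from $z$ to $\Z$. The letter $g$ denotes a standard Gaussian variable. For a finite set $V\subset\R$ put
$$\sigma_V^2:=\sum_{v\in V}v^2,\qquad \phi_V(\xi):=\prod_{v\in V}\cos(v\xi).$$
When convenient, the signs are indexed by the elements of $V$.

{\it Ordering.} List a set $V$ of $n$ integers so that $|v_1|\le\dots\le|v_n|$. Then
$$|v_i|\ge u_i:=\lfloor i/2\rfloor,$$
with equality for all $i$ exactly when $V=\pm V_0$. Since $|v_{i+2}|\ge|v_i|+1$, a strict inequality at any index forces one at $n-1$ or at $n$. As $2u_{n-1}+1\ge n-1$, we obtain
\begin{equation}\label{eqn:gap}
t(V)=0\quad\text{or}\quad t(V)\ge\frac{n-1}{\sigma_0^2}=\frac{12}{n^2}+O(n^{-3}).
\end{equation}

{\it Fourier inversion.} If $V\subset\Z$, then $S_V$ is supported on the integers $x\equiv\sum_{v\in V}v\pmod 2$, and for these
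\begin{equation}\label{eqn:inversion}
\P(S_V=x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\cos(x\xi)\phi_V(\xi)\,d\xi.
\end{equation}
The Taylor coefficients of $-\log\cos y$ are nonnegative, so
\begin{equation}\label{eqn:cos}
\cos y\le e^{-y^2/2-y^4/12}\le e^{-y^2/2}\qquad(|y|\le\pi/2).
\end{equation}

{\it Gaussian averages.} For a finite real sequence $\ba=(a_i)$ define
\begin{equation}\label{eqn:H}
H_\ba(x):=\E\exp\Big(-\frac12\Big(\sum_ia_i\eta_i-x\Big)^2\Big)=\E\cos(xg)\prod_i\cos(a_ig).
\end{equation}
The second equality comes from $e^{-z^2/2}=\E e^{\sqrt{-1}zg}$. We also set
$$M(\ba):=\sup_{x\in\R}H_\ba(x),\qquad \tau(\ba):=\sum_i\min(a_i^2,1).$$
Finally, completing the square gives
\begin{equation}\label{eqn:square}
\E\, e^{-(\sqrt t\,g-z)^2/2}=G(t)\exp\Big(-\frac{z^2}{2(1+t)}\Big).
\end{equation}

\section{The structure of sets with large concentration probability}\label{section:structure}

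The following notion is a version of the irreducibility property in \cite{Ng}.

\begin{definition}
Let $L\ge4$ be an integer. A set $K\subset\Z\cap[-Ln,Ln]$ is an \emph{$(n,L)$-core} if $n/2\le|K|\le n$ and, for each integer $d\ge2$, at least $n/L$ elements of $K$ are not divisible by $d$.
\end{definition}

For large $n$, a core has $\gcd K=1$ and $n^3\ll\sigma_K^2\le L^2n^3$. Moreover, if $\ep\le1/10$ is fixed and $n$ is large, then
\begin{equation}\label{eqn:sigmaK}
|K|\ge(1-\ep)n\quad\Longrightarrow\quad \frac{\sigma_0}{\sigma_K}\le(1-\ep)^{-3/2}+o(1)\le1+2\ep.
\end{equation}

\begin{lemma}\label{lemma:core}
For each $0<\ep\le1/10$ there is $L$ such that the following holds for large $n$. If a set $V$ of $n$ integers has $\rho(V)\ge n^{-3/2}$, then some dilate $W\subset\Q$ of $V$ contains an $(n,L)$-core of size at least $(1-\ep)n$.
\end{lemma}

\begin{proof}
Theorem \ref{theorem:NV} gives a proper symmetric progression of rank $r$ and size $O_\ep(n^{(3-r)/2})$ which contains at least $(1-\ep/2)n$ elements of $V$. These are distinct, so $r=1$. Thus a dilate $W$ of $V$ contains a set $K\subset\Z\cap[-L_0n,L_0n]$ of size at least $(1-\ep/2)n$, where $L_0=L_0(\ep)\ge1$.

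We now use Nguyen's reduction procedure. Put $j:=\lceil\log_2(8L_0)\rceil$ and take an integer $L\ge\max(4,L_0,2j/\ep)$. Whenever some $d\ge2$ divides all but fewer than $n/L$ elements of $K$, remove the exceptions from $K$, and divide both $K$ and $W$ by $d$. After $j$ rounds we would have at least $(1-\ep)n$ integers in $[-n/8,n/8]$. So the procedure stops earlier, and at that moment $K$ is the required core.
\end{proof}

In the rest of this section and in the next, $L$ is fixed and $n$ is large in terms of $L$. Implied constants, and positive constants denoted by $c$, may depend on $L$.

\begin{lemma}\label{lemma:local}
Let $K$ be an $(n,L)$-core. Then
\begin{equation}\label{eqn:decay}
|\phi_K(\xi)|\le\exp\big(-c\min(n^3\xi^2,n)\big)\qquad(|\xi|\le\pi/2),
\end{equation}
and, uniformly over integers $x\equiv\sum_{v\in K}v\pmod2$,
\begin{equation}\label{eqn:local}
\P(S_K=x)=\sqrt{\frac2\pi}\,\frac1{\sigma_K}\Big(e^{-x^2/(2\sigma_K^2)}+O(1/n)\Big).
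\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\pi\theta$ with $|\theta|\le1/2$. By \eqref{eqn:cos}, the first claim follows from
\begin{equation}\label{eqn:norms}
\sum_{v\in K}\|v\theta\|^2\gg\min(n^3\theta^2,n).
\end{equation}
Let $N:=Ln$ and $Q:=48L$. Dirichlet's theorem gives coprime $p,q$ with $1\le q\le2N$ and $|\theta-p/q|\le1/(2Nq)$. For $v\in K$, the number $\|vp/q\|$ is either zero or at least $1/q$, and so $\|v\theta\|\ge\frac12\|vp/q\|$.

\noindent{\bf Small $q$}: $q=1$. Here $|\theta|\le1/(2N)$, and the sum in \eqref{eqn:norms} equals $\sigma_K^2\theta^2$.

\noindent{\bf Medium $q$}: $2\le q\le Q$. At least $n/L$ elements of $K$ are not divisible by $q$, and each has $\|v\theta\|\ge1/(2Q)$.

\noindent{\bf Large $q$}: $q>Q$. The condition $\|vp/q\|<1/Q$ confines $v$ to at most $3q/Q$ classes modulo $q$. Each class has at most $4N/q$ elements in $[-N,N]$. This accounts for at most $12N/Q=n/4$ elements of $K$, so at least $n/4$ elements have $\|v\theta\|\ge1/(2Q)$.

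This proves \eqref{eqn:decay}. In particular $|\phi_K|\le e^{-cn}$ on the part of $[-\pi/2,\pi/2]$ outside
$$I:=\Big[-\frac1{Ln},\frac1{Ln}\Big].$$
On $I$ we have $|v\xi|\le1$ for all $v\in K$. From \eqref{eqn:cos} and $\log\cos y=-y^2/2+O(y^4)$ we get
\begin{equation}\label{eqn:major}
0\le e^{-\sigma_K^2\xi^2/2}-\phi_K(\xi)\ll n^5\xi^4e^{-\sigma_K^2\xi^2/2}\qquad(\xi\in I).
\end{equation}
The right side has integral $O(n^{-5/2})$, and \eqref{eqn:local} follows from \eqref{eqn:inversion}.
\end{proof}

Since $V_0$ is itself an $(n,4)$-core,
\begin{equation}\label{eqn:rho_n}
\rho_n=\sqrt{\frac2\pi}\,\frac{1+O(1/n)}{\sigma_0}=\Big(\sqrt{\frac{24}\pi}+O(1/n)\Big)n^{-3/2}.
\end{equation}

Now let $W\subset\Q$ be a set of size $n$ which contains an $(n,L)$-core $K$. Put
$$X:=\sum_{v\in W\setminus K}\eta_vv,\qquad \bb=(b_v)_{v\in W\setminus K},\quad b_v:=v/\sigma_K,$$
and let $A_x$ be the event that $x-X-\sum_{v\in K}v\in2\Z$. Conditioning on $X$, and applying \eqref{eqn:local} and \eqref{eqn:rho_n}, we find that uniformly in $x$
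\begin{equation}\label{eqn:coarse}
\frac{\P(S_W=x)}{\rho_n}=\frac{\sigma_0}{\sigma_K}\,\E\Big(e^{-(X-x)^2/(2\sigma_K^2)}\one_{A_x}\Big)+O(1/n).
\end{equation}
The expectation here is at most $M(\bb)$, and also at most $\P(A_x)$.

\section{An estimate on $\rho(V)/\rho(V_0)$}\label{section:comparison}

The error in \eqref{eqn:coarse} is too large for sets near $V_0$, as $t(V)$ can be of order $n^{-2}$. To do better we replace each step $\pm v_i$ by two independent steps, $\pm u_i$ and $\pm(v_i^2-u_i^2)^{1/2}$. The steps of the first kind add up to $S_{V_0}$. Their deviation from a Gaussian then cancels when we divide by $\rho_n$.

\begin{theorem}[Comparison with $V_0$]\label{theorem:comparison}
Let $V$ be a set of $n$ integers containing an $(n,L)$-core, listed so that $|v_1|\le\dots\le|v_n|$. Define $\ba=(a_i)_{i=1}^n$ by
$$a_i:=\frac{\sqrt{v_i^2-u_i^2}}{\sigma_0}.$$
Then $\sum_ia_i^2=t(V)$ and
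$$\frac{\rho(V)}{\rho_n}=M(\ba)+O_L\Big(\frac{\tau(\ba)}n\Big).$$
\end{theorem}

\begin{proof}
The first claim holds because $\gcd V=1$. The second is trivial if $t(V)=0$. Otherwise \eqref{eqn:gap} gives $\tau:=\tau(\ba)\ge\min(t(V),1)\gg n^{-2}$, so errors of size $O(n^{-3})$ are acceptable. Let $K$ be the core, and let $J:=\sigma_0I$.

{\it Removing the lattice.} For real $x$ set
$$P_V(x):=\frac1{\sqrt{2\pi}}\int_J\cos(xy)\,\phi_V(y/\sigma_0)\,dy.$$
We have $|\phi_V|\le|\phi_K|$. So \eqref{eqn:inversion} and \eqref{eqn:decay} show that, for integers $z$ of the correct parity,
$$\sqrt{\pi/2}\,\sigma_0\,\P(S_V=z)=P_V(z/\sigma_0)+O(e^{-cn}).$$
By \eqref{eqn:decay} we also have $P_V''=O(1)$. The function $P_V$ tends to zero at infinity, so its supremum is either zero or attained at a critical point. Every real number is within $1/\sigma_0$ of an admissible $z/\sigma_0$. Therefore
\begin{equation}\label{eqn:lattice}
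\sqrt{\pi/2}\,\sigma_0\,\rho(V)=\sup_xP_V(x)+O(n^{-3}).
\end{equation}

Write $\phi_{V_0}(y/\sigma_0)=e^{-y^2/2}+\Delta(y)$. By \eqref{eqn:major},
\begin{equation}\label{eqn:Delta}
|\Delta(y)|\ll\frac{y^4e^{-y^2/2}}n\quad(y\in J),\qquad r:=\frac1{\sqrt{2\pi}}\int_J\Delta(y)\,dy=O(1/n).
\end{equation}
Since $\phi_{V_0}\ge0$ on $I$, the function $P_{V_0}$ is largest at $0$. Thus \eqref{eqn:lattice}, applied to $V_0$, reads
\begin{equation}\label{eqn:V0}
\sqrt{\pi/2}\,\sigma_0\,\rho_n=1+r+O(n^{-3}).
\end{equation}

{\it Splitting the steps.} The function $f(w):=\cos\sqrt w$ satisfies
$$f'(w)=-\frac12\int_0^1f(s^2w)\,ds.$$
Hence $|f'|\le1/2$ and $|f''|\le1/12$ on $[0,\infty)$. The difference $f(w+z)-f(w)f(z)$ vanishes when $wz=0$. On the positive quadrant, its derivatives $\partial_w$ and $\partial_w\partial_z$ are both at most $1$ in absolute value. It follows that
\begin{equation}\label{eqn:split}
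|f(w+z)-f(w)f(z)|\le w\min(z,1)\qquad(w,z\ge0).
\end{equation}

Take $y\in J$ and $\xi=y/\sigma_0$. As $v_i^2\xi^2=u_i^2\xi^2+a_i^2y^2$ and $u_i^2\ll\sigma_0^2/n$, inequality \eqref{eqn:split} yields
$$|\cos(v_i\xi)-\cos(u_i\xi)\cos(a_iy)|\ll\frac{y^2(1+y^2)}n\min(a_i^2,1).$$
Replace the factors $\cos(v_i\xi)$ of $\phi_V(\xi)$ by $\cos(u_i\xi)\cos(a_iy)$, one at a time. If $v_j\in K$, then $u_j|\xi|\le|v_j\xi|\le1$, so both the old and the new $j$th factor are at most $e^{-u_j^2\xi^2/2}$ in absolute value. In each replacement there are at least $n/2-1$ such indices other than $i$, and their $u_j^2$ add up to $\gg n^3$. Hence, with $\psi(y):=\prod_i\cos(a_iy)$,
$$|\phi_V(\xi)-\phi_{V_0}(\xi)\psi(y)|\ll\frac\tau n\,y^2(1+y^2)e^{-cy^2}.$$
Integrating and recalling \eqref{eqn:H}, we arrive at
\begin{equation}\label{eqn:PV}
P_V(x)=H_\ba(x)+\frac1{\sqrt{2\pi}}\int_J\cos(xy)\psi(y)\Delta(y)\,dy+O(\tau/n).
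\end{equation}

{\it Cancelling the remainder.} Any numbers $z_i\in[-1,1]$ satisfy $0\le1-\prod z_i\le\sum(1-z_i)$. Thus
\begin{equation}\label{eqn:near1}
0\le1-\cos(xy)\psi(y)\le2(1+y^2)\big(\min(x^2,1)+\tau\big).
\end{equation}
By symmetry, $|\sum_ia_i\eta_i-x|\ge|x|$ with probability at least $1/2$. This gives
$$1-H_\ba(x)\ge\tfrac12(1-e^{-x^2/2})\gg\min(x^2,1).$$
Combining these two bounds with \eqref{eqn:Delta} and \eqref{eqn:PV}, we get, uniformly in $x$,
$$P_V(x)=1+r-\big(1+O(1/n)\big)\big(1-H_\ba(x)\big)+O(\tau/n).$$
Also $1-M(\ba)\le1-H_\ba(0)\ll\tau$, by \eqref{eqn:near1} with $x=0$. Taking the supremum over $x$, we conclude that $\sup_xP_V(x)=M(\ba)+r+O(\tau/n)$. Now \eqref{eqn:lattice} and \eqref{eqn:V0} give
$$\frac{\rho(V)}{\rho_n}=\frac{M(\ba)+r}{1+r}+O(\tau/n)=M(\ba)+\frac{r(1-M(\ba))}{1+r}+O(\tau/n),$$
and the middle term on the right is $O(\tau/n)$ as well.
\end{proof}

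\section{A sharp inequality for Gaussian averages}\label{section:inequality}

The function $F$ enters through the following result.

\begin{theorem}\label{theorem:inequality}
Every finite real sequence $\ba$ satisfies
$$M(\ba)\le F\Big(\sum_ia_i^2\Big).$$
\end{theorem}

Two equal coefficients give $H_\ba(0)=B(\sum a_i^2)$, and many small ones give $G(\sum a_i^2)$ in the limit. So the bound is sharp for every value of $\sum a_i^2$.

Put $m_s(a):=\E|\cos(ag)|^s$. If $s_i\ge1$ and $\sum_i1/s_i=1$, then \eqref{eqn:H} and H\"older's inequality give
\begin{equation}\label{eqn:Holder}
M(\ba)\le\prod_im_{s_i}(a_i)^{1/s_i}.
\end{equation}
This way of decoupling a product of characteristic functions is due to Haagerup \cite{Haa} and Ball \cite{Ball}. As in their work, it leads to an integral inequality in one variable, and a dominant coefficient needs a separate argument. The integral inequality is proved in Appendix \ref{appendix:moment}.

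\begin{lemma}\label{lemma:moment}
If $a>0$ and $s\ge2$, then $m_s(a)\le F(sa^2)$.
\end{lemma}

\begin{proof} (of Theorem \ref{theorem:inequality})
We may assume that $a_1\ge a_2\ge\dots>0$. Let $t:=\sum_ia_i^2$.

\noindent{\bf Case 1}: $a_1^2\le t/2$. Use \eqref{eqn:Holder} with $s_i=t/a_i^2\ge2$. By Lemma \ref{lemma:moment}, each $m_{s_i}(a_i)$ is at most $F(t)$.

\noindent{\bf Case 2}: $a_1^2>t/2$. We reduce to Case 1 by a pointwise bound. Write $a:=a_1$, $Y:=\sum_{i\ge2}a_i\eta_i$ and $b:=\sqrt{t-a^2}<a$. Averaging over $\eta_1$, we have $H_\ba(x)=\E h(Y-x)$, where
$$h(z):=e^{-(a^2+z^2)/2}\cosh(az).$$
The function $w\mapsto\log h(\sqrt w)$ is concave on $[0,\infty)$, because $(\tanh y)/y$ is decreasing. Also $h(z)\le B(a^2+z^2)$, because $|az|\le(a^2+z^2)/2$.

If $b=0$ or $h'(b)\ge0$, then $h$ attains its maximum at some $z\ge b$. In that event $M(\ba)\le B(a^2+z^2)\le B(t)$, and we are done.

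Assume then that $b>0$ and $h'(b)<0$, which means that $a\tanh(ab)<b$. Let $\kappa:=a/b>1$ and
$$k(z):=\E\, e^{-(\sqrt{ab}\,\eta_1+\sqrt\kappa\,z)^2/2}=e^{-(ab+\kappa z^2)/2}\cosh(az).$$
The squares of the numbers $\sqrt{ab},\sqrt\kappa\,a_2,\sqrt\kappa\,a_3,\dots$ add up to $2ab$, and none exceeds $ab$. By Case 1,
\begin{equation}\label{eqn:k}
\E k(Y-x)\le F(2ab)\qquad\text{for all }x.
\end{equation}
Set
$$\gamma:=e^{-(a-b)^2/2},\qquad\theta:=\frac{b-a\tanh(ab)}{a-a\tanh(ab)}\in(0,1).$$
Then $h(b)=\gamma k(b)=\gamma B(2ab)$. Consider the even function
$$p(z):=h(z)-\theta\gamma k(z)=h(z)\Big(1-\theta e^{-(\kappa-1)(z^2-b^2)/2}\Big).$$
The logarithmic derivatives of $h$ and $k$ at $b$ are $a\tanh(ab)-b$ and $a\tanh(ab)-a$. So the choice of $\theta$ makes $p'(b)=0$, while $p(b)=(1-\theta)\gamma B(2ab)>0$.

The product formula shows that $\{w\ge0:p(\sqrt w)>0\}$ is an interval, and that on this interval $\log p(\sqrt w)$ is a sum of two concave functions. Hence the critical point $b$ is a global maximum of $p$. In other words,
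$$h(z)\le(1-\theta)\gamma B(2ab)+\theta\gamma k(z)\qquad\text{for all }z.$$
With \eqref{eqn:k}, this gives $M(\ba)\le\gamma F(2ab)$. Finally, both $e^{w/2}G(w)$ and $e^{w/2}B(w)=\cosh(w/2)$ are increasing for $w\ge0$. As $t=2ab+(a-b)^2$, it follows that $\gamma F(2ab)\le F(t)$.
\end{proof}

We also need to know that $M$ falls below $1/2$ when $\tau$ is large. This is a bound of Kolmogorov--Rogozin type, for which we give a direct proof.

\begin{lemma}\label{lemma:spread}
If $\tau(\ba)\ge5$, then $M(\ba)\le0.45$.
\end{lemma}

\begin{proof}
Assume that all $a_i>0$. Write $\tau=\tau(\ba)$, and use \eqref{eqn:Holder} with $s_i=\tau/\min(a_i^2,1)\ge\tau$. If $a_i\ge1$, then
$$m_{s_i}(a_i)\le m_4(a_i)=\tfrac18\big(3+4e^{-2a_i^2}+e^{-8a_i^2}\big)<0.45.$$
If $a_i<1$, then $s_ia_i^2=\tau$. By \eqref{eqn:cos} we have $|\cos y|^s\le\sum_{j\in\Z}e^{-s(y-j\pi)^2/2}$, and so \eqref{eqn:square} gives
\[
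m_{s_i}(a_i)\le G(\tau)\sum_{j\in\Z}\exp\Big(-\frac{s_i\pi^2j^2}{2(1+\tau)}\Big)\le\frac1{\sqrt6}\sum_{j\in\Z}e^{-4j^2}<0.45.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theorem:main} and its consequences}\label{section:proof}

We first treat the sets which are integral on the scale of their core.

\begin{lemma}\label{lemma:integral}
Fix $L$ and let $n$ be large. If a set $V$ of $n$ integers contains an $(n,L)$-core $K$ with $|K|\ge0.99n$, then \eqref{eqn:main} holds with $C=O_L(1)$.
\end{lemma}

\begin{proof}
Let $\ba$ be as in Theorem \ref{theorem:comparison}. If $\tau(\ba)\le54$, then $\tau(\ba)\le54\min(t(V),1)$, and the claim follows from Theorems \ref{theorem:comparison} and \ref{theorem:inequality}.

Suppose that $\tau(\ba)>54$. Since $F>1/2$, it is enough to show that $\rho(V)/\rho_n\le1/2$. This is immediate from \eqref{eqn:coarse} if $\sigma_K\ge3\sigma_0$. Otherwise, the indices with $v_i\in K$ contribute at most $9$ to $\tau(\ba)$, and the remaining ones satisfy $a_i^2\le9b_{v_i}^2$. Hence $\tau(\bb)\ge5$. By \eqref{eqn:sigmaK}, \eqref{eqn:coarse} and Lemma \ref{lemma:spread},
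\[
\rho(V)/\rho_n\le1.02\cdot0.45+O(1/n)<1/2.\qedhere
\]
\end{proof}

\begin{proof} (of Theorem \ref{theorem:main})
If $t=t(V)=0$ there is nothing to prove. So, by \eqref{eqn:gap}, any bounded range of $n$ is covered by enlarging $C$, and we take $n$ large. We may assume that $\rho(V)\ge\rho_n/2$, which exceeds $n^{-3/2}$ by \eqref{eqn:rho_n}.

Apply Lemma \ref{lemma:core} with $\ep:=e^{-144}/2$. We obtain a dilate $W\subset\Q$ of $V$ and an $(n,L)$-core $K\subset W$ with $|K|\ge(1-\ep)n$, where $L$ is an absolute constant. By \eqref{eqn:sigmaK} we have $\sigma_0/\sigma_K\le1+2\ep$, and by \eqref{eqn:coarse} we have $\sigma_K\le3\sigma_0$.

Let $R:=W\setminus\Z$. If $R$ is empty, Lemma \ref{lemma:integral} applies. Otherwise let $d\ge2$ be the least common denominator of $W$. Since $\gcd K=1$, the integers in $d\cdot W$ have no common factor. Thus
\begin{equation}\label{eqn:t}
1+t=\frac{d^2\sigma_K^2}{\sigma_0^2}(1+t'),\qquad\text{where }t':=\sum_{v\in W\setminus K}b_v^2.
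\end{equation}
In particular $t\ge1$, and our task is to show that $\rho(W)/\rho_n\le F(t)+O(1/n)$.

The event $A_x$ in \eqref{eqn:coarse} says that
$$\sum_{v\in R:\ \eta_v=1}v$$
lies in a prescribed class modulo $1$. Changing one sign $\eta_v$ with $v\in R$ changes this class. So $A_x$ is an independent set in the cube $\{-1,1\}^R$, and $\P(A_x)\le1/2$. We distinguish three cases.

\noindent{\bf Case 1}: $|R|\le3$. The event $S_W=x$ implies $A_x$. Conditioning on the signs indexed by $R$, we get $\rho(W)\le\frac12\rho(W\setminus R)$. The set $W\setminus R$ consists of $n'\ge n-3$ integers, and $K$ is an $(n',2L)$-core in it. By Lemma \ref{lemma:integral} and \eqref{eqn:rho_n},
$$\rho(W\setminus R)\le(1+O(1/n))\rho_{n'}=(1+O(1/n))\rho_n.$$
Hence $\rho(W)/\rho_n\le1/2+O(1/n)$, which suffices.

\noindent{\bf Case 2}: $|R|\ge4$, and some $\alpha\in R$ has $2\alpha\notin\Z$. Choose two more elements $\beta,\gamma\in R$, and fix the signs of all the other elements of $R$. The only independent sets of size $4$ in the three-dimensional cube are the two parity classes. If $A_x$ restricted to one of these, then modulo $1$ we would have
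$$0\equiv\alpha+\beta\equiv\alpha+\gamma\equiv\beta+\gamma\qquad\text{or}\qquad\alpha\equiv\beta\equiv\gamma\equiv\alpha+\beta+\gamma.$$
Either alternative gives $2\alpha\in\Z$. Therefore $\P(A_x)\le3/8$, and \eqref{eqn:coarse} yields $\rho(W)/\rho_n<1/2$.

\noindent{\bf Case 3}: $|R|\ge4$ and $R\subset\frac12+\Z$. Here $d=2$. If $t'\le3$, then $t\le144$ by \eqref{eqn:t}. So \eqref{eqn:coarse} gives
$$\frac{\rho(W)}{\rho_n}\le\frac12+\ep+O(1/n)=B(144)+O(1/n)\le F(t)+O(1/n).$$

Let now $t'>3$. The indicator $\one_{A_x}$ is either zero or one of the two functions $\frac12(1\pm\prod_{v\in R}\eta_v)$. As in \eqref{eqn:H},
$$\Big|\E\Big(e^{-(X-x)^2/(2\sigma_K^2)}\prod_{v\in R}\eta_v\Big)\Big|\le\E\prod_{v\in R}|\sin(b_vg)|\le\frac38.$$
For the last inequality we keep four factors, and use H\"older's inequality together with
$$\E\sin^4(bg)=\tfrac18\big(3-4e^{-2b^2}+e^{-8b^2}\big)\le\tfrac38.$$
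Moreover $M(\bb)\le F(3)<0.525$ by Theorem \ref{theorem:inequality}. So the expectation in \eqref{eqn:coarse} is at most $\frac12(0.525+0.375)=0.45$, and again $\rho(W)/\rho_n<1/2$.
\end{proof}

On each bounded interval $G'$ and $B'$ are negative and bounded away from zero. Thus for every $t_1$ there is $c(t_1)>0$ with
\begin{equation}\label{eqn:slope}
F(s)-F(t)\ge c(t_1)(t-s)\qquad(0\le s\le t\le t_1).
\end{equation}
In particular, for large $n$ the right side of \eqref{eqn:main} is a strictly decreasing function of $t\in[0,\infty)$.

\begin{proof} (of Theorem \ref{theorem:sharp})
We may take $n$ large. The upper bound follows from Theorem \ref{theorem:main} and the monotonicity just noted. For the lower bound we give two constructions. Both contain the $(n,4)$-core $\Z\cap[-n/3,n/3]$, so Theorem \ref{theorem:comparison} applies to them.

\noindent{\bf Small $t$}: $t\le t_*$. Start from $V_0$. Move each element exceeding $n/3$ a distance $2n$ to the right, in unit steps, beginning with the largest element. All the sets along the way lie in $[-3n,3n]$. Each step raises the excess variance by $O(n^{-2})$, and the final excess variance is greater than $3$. So one of these sets has $t\le t(V)\le t+O(n^{-2})$.

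For this set $\max_ia_i^2=O(1/n)$. Since $|\cos y-e^{-y^2/2}|\ll y^4$ on $\R$,
$$M(\ba)\ge\E\prod_i\cos(a_ig)=G(t(V))+O\Big(\sum_ia_i^4\Big)=G(t)+O\Big(\frac tn+\frac1{n^2}\Big).$$
As $\tau(\ba)\le t(V)$, Theorem \ref{theorem:comparison} gives the desired bound.

\noindent{\bf Large $t$}: $t>t_*$. Take $V=V_0(n-2)\cup\{-N,N\}$, where $N\ge n$ is the least integer for which $t(V)\ge t$. Then $N\ll\sqrt t\,n^{3/2}$, and $t(V)-t\le4N/\sigma_0^2\ll\sqrt t\,n^{-3/2}$.

Only $a_{n-1}$ and $a_n$ are nonzero, so $\tau(\ba)\le2$. Also $(a_{n-1}-a_n)^2\le|a_{n-1}^2-a_n^2|\ll n^{-2}$, and $(a_{n-1}+a_n)^2\le2t(V)$. Hence
\begin{align*}
M(\ba)&\ge\tfrac12e^{-(a_{n-1}-a_n)^2/2}+\tfrac12e^{-(a_{n-1}+a_n)^2/2}\\
&\ge B(t(V))-O(n^{-2})\ge B(t)-O(n^{-3/2}),
\end{align*}
where the last step uses the boundedness of $\sqrt t\,e^{-t}$. Theorem \ref{theorem:comparison} now gives $\rho(V)/\rho_n\ge B(t)-O(1/n)$.
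\end{proof}

\begin{remark}\label{remark:half}
Let $V=V_0(n-1)\cup\{N\}$, with $n\ge3$ and $N\to\infty$. Then $t(V)\to\infty$, while $\rho(V)\ge\rho_{n-1}/2\ge\rho_n/2$. So stability fails at $\lambda=1/2$. Furthermore $\rho_{n-1}\ge(1+1/n)\rho_n$ for infinitely many $n$, since otherwise $(n+1)\rho_n$ would eventually increase. So the factor $C/n$ in \eqref{eqn:main} cannot be replaced by $o(1/n)$.
\end{remark}

\begin{proof} (of Corollary \ref{cor:inverse})
Let $t=t(V)$. By \eqref{eqn:main} we have $F(t)\ge\lambda_0-C/n$, so $t\le t_1$ for some $t_1=t_1(\lambda_0)$. If $t>T(\lambda)$, then \eqref{eqn:slope} and \eqref{eqn:main} give
$$c(t_1)\big(t-T(\lambda)\big)\le\lambda-F(t)\le Ct/n,$$
which rearranges to the claim.
\end{proof}

\begin{proof} (of Corollary \ref{cor:exact})
For (i), identify the group generated by $V$ with $\Z^r$, where $r\ge2$, and let $\pi_N(x):=\sum_{j=1}^rx_jN^j$. For large $N$, the homomorphism $\pi_N$ is injective on $V$ and on the range of $S_V$. Thus $\pi_N(V)$ is a set of $n$ integers with the same concentration probability as $V$.

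Pick linearly independent $v,v'\in V$. The ratio $\pi_N(v)/\pi_N(v')$ is a nonconstant rational function of $N$, so it takes infinitely many values. Up to dilation, only finitely many sets of $n$ integers have excess variance below a given bound. Hence $t(\pi_N(V))$ is unbounded, and (i) follows from \eqref{eqn:main}.

By (i), it remains to consider $V\subset\Z$. If $V$ is not a dilate of $V_0$, then $t(V)\ge(n-1)/\sigma_0^2$ by \eqref{eqn:gap}. The right side of \eqref{eqn:main} is decreasing in $t$, and $F(t)=1-t/2+O(t^2)$. Therefore
$$\rho(V)/\rho_n\le1-6n^{-2}+O(n^{-3}).$$
This proves (ii), and the upper bound in (iii).

For the lower bound, increase the largest element of $V_0$ by $1$. The resulting set has $t=12n^{-2}+O(n^{-3})$, and the only nonzero entry of $\ba$ is $a_n=\sqrt t$. So $M(\ba)\ge H_\ba(0)=e^{-t/2}$, and Theorem \ref{theorem:comparison} gives $\rho(V)/\rho_n\ge1-6n^{-2}-O(n^{-3})$.
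\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma:moment}}\label{appendix:moment}

For fixed $a$, the function $s\mapsto m_s(a)$ is decreasing, and it is log-convex by H\"older's inequality. With $q:=e^{-2a^2}$ we have $\E\cos(2jag)=q^{j^2}$, and so
\begin{equation}\label{eqn:m2m4}
m_2(a)=\frac{1+q}2=B(2a^2),\qquad m_4(a)=\frac{3+4q+q^4}8.
\end{equation}

\noindent{\bf Step 1}: $a\ge1$. Here $q<0.136$. For $s\ge4$ we have $m_s(a)\le m_4(a)<1/2<F(sa^2)$.

For $2\le s\le4$, the function $\log m_s(a)$ lies below its chord. Using the inequality $\log(x/y)\ge2(x-y)/(x+y)$ for $x\ge y>0$, we see that the slope of the chord is
$$-\frac12\log\frac{m_2(a)}{m_4(a)}\le-\frac{1-q^4}{7+8q+q^4}<-0.12.$$
The convex function $s\mapsto\log B(sa^2)$ takes the same value at $s=2$, and its derivative there is
$$-\frac{a^2}{1+e^{2a^2}}\ge-\frac1{1+e^2}>-0.12.$$
So it lies above the chord, and $m_s(a)\le B(sa^2)$.

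\medskip

\noindent{\bf Step 2}: passing to smaller $a$. Put $D_s(a):=m_s(a)-G(sa^2)$. We claim that
\begin{equation}\label{eqn:transfer}
D_s(a_0)\le-e^{-\pi^2s/2}\quad\Longrightarrow\quad D_s(a)\le0\ \text{ for all }0<a\le a_0.
\end{equation}
The proof is a sign change argument, of the kind used by Nazarov and Podkorytov \cite{NP}. Let
$$f(y):=|\cos y|^s-e^{-sy^2/2}\one_{|y|\le\pi}.$$
By \eqref{eqn:square}, $D_s(a)\le\E f(ag)\le D_s(a)+e^{-\pi^2s/2}$ for every $a>0$.

The function $f$ is nonpositive on $[0,\pi/2]$, increases from a negative to a positive value on $[\pi/2,\pi]$, and is nonnegative beyond $\pi$. So there is $y_0$ such that $f(y)\le0$ for $|y|\le y_0$ and $f(y)\ge0$ for $|y|\ge y_0$. Let $\omega$ be the density of $ag$ divided by the density of $a_0g$. It is nonincreasing in $|y|$, so $f\omega\le\omega(y_0)f$ everywhere. Thus
$$D_s(a)\le\E f(ag)\le\omega(y_0)\E f(a_0g)\le0,$$
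proving \eqref{eqn:transfer}.

\medskip

\noindent{\bf Step 3}: $a\le1$ and $2\le s\le4$. From \eqref{eqn:m2m4}, $m_2(1)<0.568$ and $m_4(1)<0.443$. The Fourier series
$$|\cos y|^3=\frac4{3\pi}+\frac{24}\pi\sum_{j\ge1}\frac{(-1)^j\cos(2jy)}{(4j^2-1)(4j^2-9)}$$
gives $m_3(1)\le\frac4{3\pi}+\frac8{5\pi}e^{-2}+10^{-4}<0.494$. It follows that
$$\Lambda(s):=\log m_s(1)+\tfrac12\log(1+s)\le\log0.991\qquad\text{for }s=2,3,4.$$
The function $\Lambda(s)+s^2/36$ is convex on $[2,4]$, as the second derivative of $\frac12\log(1+s)$ is at least $-1/18$ there. Comparing it with its chords on $[2,3]$ and $[3,4]$, we get
$$\Lambda(s)\le\log0.991+\frac1{144}<-0.002\qquad(2\le s\le4).$$
Hence
$$D_s(1)\le-\frac{1-e^{-0.002}}{\sqrt5}<-10^{-4}<-e^{-\pi^2}.$$
By \eqref{eqn:transfer}, $m_s(a)\le G(sa^2)$ for all $a\le1$.

\medskip

\noindent{\bf Step 4}: $s\ge4$ and $sa^2\le3$. By \eqref{eqn:cos},
$$|\cos y|^s\le e^{-sy^2/2-sy^4/12}+\sum_{j\ne0}e^{-s(y-j\pi)^2/2}.$$
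Substitute $y=a_0g$, where $a_0:=\sqrt{3/s}$, and take expectations. After a change of variable, the first term becomes $\frac12\E\exp(-3g^4/(64s))$. The other terms are given by \eqref{eqn:square}. So
$$2m_s(a_0)\le\E\exp\Big(-\frac{3g^4}{64s}\Big)+2\sum_{j\ge1}e^{-s\pi^2j^2/8}.$$
Now use $e^{-z}\le1-z+z^2/2$ for $z\ge0$, along with $\E g^4=3$, $\E g^8=105$ and $G(3)=1/2$. This gives
$$2sD_s(a_0)\le-\frac9{64}+\frac{945}{8192s}+2s\sum_{j\ge1}e^{-s\pi^2j^2/8}.$$
The right side decreases for $s\ge4$, and at $s=4$ it is less than $-0.14+0.029+0.058<-1/20$. Thus $D_s(a_0)\le-1/(40s)\le-e^{-\pi^2s/2}$. By \eqref{eqn:transfer}, $m_s(a)\le G(sa^2)$ for all $a\le a_0$.

\medskip

\noindent{\bf Step 5}: $a\le1$ and $sa^2>3$. Let $s':=3/a^2$, so that $3\le s'<s$. One of Steps 3 and 4 applies to the pair $(a,s')$, and therefore
$$m_s(a)\le m_{s'}(a)\le G(3)=1/2<F(sa^2).$$
Steps 1, 3, 4 and 5 cover all $a>0$ and $s\ge2$. \qed

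\section{A tool from additive combinatorics}\label{appendix:AC}

A \emph{symmetric progression of rank $r$} is a set of the form
$$\{x_1w_1+\dots+x_rw_r:\ x_i\in\Z,\ |x_i|\le N_i\}.$$
It is \emph{proper} if different tuples $(x_1,\dots,x_r)$ give different elements. In Lemma \ref{lemma:core} we used the following theorem, with $A=3/2$ and $\delta=\ep/2$.

\begin{theorem}[Nguyen--Vu, {\cite[Theorem 2.1]{NV}}]\label{theorem:NV}
Fix $A>0$ and $0<\delta<1$, and let $n$ be large. If $V$ is a multiset of $n$ integers with $\rho(V)\ge n^{-A}$, then all but at most $\delta n$ elements of $V$ lie in a proper symmetric progression of some rank $r=O_{A,\delta}(1)$ and of size $O_{A,\delta}(\rho(V)^{-1}n^{-r/2})$.
\end{theorem}

\end{document}
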